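\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\Gg{{\mathfrak g}}
\def\Gh{{\mathfrak h}}
\def\Gn{{\mathfrak n}}
\def\BC{{\mathbb C}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CO{{\mathcal O}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\re{{\rm re}}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\title[Non-critical characters by rational approximation]
{Characters of irreducible modules with non-critical highest weights by rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kashiwara and Tanisaki deduced a Kazhdan-Lusztig type character formula for all non-critical highest weights of an affine Lie algebra from the rational regular case. We give a short proof of their theorem from the same starting point. Each coefficient of a character is computed at a rational weight whose integral roots agree with the given ones up to a large height. A single argument then covers rational levels, irrational levels and finite-dimensional semisimple Lie algebras.
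\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to simplify the proof of the character formula of Kashiwara-Tanisaki \cite[Theorem 1.1]{KT} for irreducible modules with non-critical highest weights.

We begin with the earlier work. For semisimple Lie algebras and integral weights the formula is the conjecture of Kazhdan-Lusztig \cite{KL}, settled by Beilinson-Bernstein \cite{BB} and Brylinski-Kashiwara \cite{BK}. The geometric method was extended to rational regular weights by Beilinson-Bernstein and Lusztig, and for affine Lie algebras by Kashiwara-Tanisaki \cite{KTneg}, \cite{KTpos}. The problem solved in \cite{KT} is to pass from these weights to all non-critical ones.

The solution in \cite{KT} has two parts. At a rational level, Jantzen's deformation argument \cite{Jantzen} replaces the weight by a rational one with the same integral roots. At an irrational level no such rational weight exists, unless there are no integral roots. In that case Enright functors are used to move the integral roots into a Levi subalgebra, and the formula is obtained by parabolic induction from the finite-dimensional theorem for complex weights.

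A second proof is due to Fiebig \cite{Fiebig}, who extended the work of Soergel \cite{Soergel} and described the non-critical blocks in terms of their integral Weyl groups. This gives more than characters. It reduces the problem to integral weights, and it allows the theorem of Elias-Williamson \cite{EW} to replace the geometry. It requires, however, the deformed category $\CO$ with its projective objects and its center, a tilting equivalence, and the full faithfulness of a structure functor.

We now state the result. Let $\Gg$ be a complex Lie algebra, either finite-dimensional semisimple or affine, with Cartan subalgebra $\Gh$, Weyl group $W$, simple roots $\alpha_i$, positive roots $\Delta^+$ and real roots $\Delta_\re$. Let $(\ ,\ )$ be a standard invariant form on $\Gh^*$. For $\alpha\in\Delta_\re$ put $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and let $s_\alpha$ be the reflection in $\alpha$. Choose $\rho$ with $(\alpha_i^\vee,\rho)=1$ for all $i$.

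We write $M(\lam)$ and $L(\lam)$ for the Verma module and the irreducible module \emph{with highest weight $\lam-\rho$}. Thus our $\lam$ is the $\lam+\rho$ of \cite{KT}, and $W$ acts linearly. Set
\[
\Delta(\lam)=\{\alpha\in\Delta_\re\,;\,(\alpha^\vee,\lam)\in\BZ\},\qquad
\Delta_0(\lam)=\{\alpha\in\Delta_\re\,;\,(\alpha^\vee,\lam)=0\},
\]
and $\Delta^+(\lam)=\Delta(\lam)\cap\Delta^+$. We call $\lam$ \emph{regular} if $\Delta_0(\lam)=\emptyset$. The reflections in $\Delta(\lam)$ and in $\Delta_0(\lam)$ generate groups $W(\lam)$ and $W_0(\lam)$. The former is a Coxeter group (see \S\ref{sec:roots}), with length function $\ell_\lam$, Bruhat order $\leq_\lam$ and Kazhdan-Lusztig polynomials $P^\lam_{y,w}$. The polynomials $Q^\lam_{x,y}$ are determined by
\[
\sum_{x\leq_\lam y\leq_\lam z}(-1)^{\ell_\lam(y)-\ell_\lam(x)}Q^\lam_{x,y}P^\lam_{y,z}=\delta_{x,z}.
\]
For affine $\Gg$ let $\delta$ be the smallest positive imaginary root, and call $k(\lam)=(\delta,\lam)$ the level of $\lam$. \emph{For finite-dimensional $\Gg$, all conditions on levels in this paper are to be omitted.} For a sign $\eps=\pm$ set
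\begin{align*}
\CC&=\{\lam\in\Gh^*\,;\,k(\lam)\neq0\},\\
\CC^\eps&=\{\lam\in\CC\,;\,\eps(\alpha^\vee,\lam)\geq0\text{ for all }\alpha\in\Delta^+(\lam)\}.
\end{align*}

\begin{theorem}[Kashiwara-Tanisaki \cite{KT}]\label{main}
Let $\lam\in\CC$ and $w\in W(\lam)$.
\begin{enumerate}
\item If $\lam\in\CC^+$ and $w$ is longest in $wW_0(\lam)$, then
\[
\ch L(w\lam)=\sum_{y\geq_\lam w}(-1)^{\ell_\lam(y)-\ell_\lam(w)}Q^\lam_{w,y}(1)\ch M(y\lam).
\]
\item If $\lam\in\CC^-$ and $w$ is shortest in $wW_0(\lam)$, then
\[
\ch L(w\lam)=\sum_{y\leq_\lam w}(-1)^{\ell_\lam(w)-\ell_\lam(y)}P^\lam_{y,w}(1)\ch M(y\lam).
\]
\end{enumerate}
Both sums are taken over $y\in W(\lam)$.
\end{theorem}

Like \cite{KT}, we start from the following earlier theorem, which we do not reprove. Here $\Gh^*_\BQ$ is the rational span of the weight lattice. The form in which the theorem appears in the sources is discussed at the end of the paper.

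\begin{theorem}[\cite{KTneg}, \cite{KTpos}]\label{rational}
The formulas of Theorem~\ref{main} hold when $\lam$ is regular and belongs to $\Gh^*_\BQ$.
\end{theorem}

The simplification comes from the following observation. One coefficient of the formula involves only integral roots of bounded height. So we do not need a rational weight with the same integral roots as $\lam$. It is enough that the additional roots be high, and such rational weights are always plentiful (Lemma~\ref{approx}). This makes the second part of the proof in \cite{KT} unnecessary: we use no Enright functors, no parabolic induction, and no separate finite-dimensional theorem for complex weights. We also obtain the auxiliary weights needed for translation by rescaling (Lemma~\ref{level}), which replaces the structure and conjugacy results on root subsystems in \cite[\S2]{KT}.

The other ideas are known. The translation principle and its combination with Zariski density are due to Jantzen \cite{Jantzen}; \cite{KT} also credits Bernstein for the density argument. For translation over Kac-Moody algebras see \cite{DGK} and \cite{Neidhardt}. Our Proposition~\ref{translation} is a version of the results of \cite[\S3]{KT}, where the detour through a weight of distant level also appears. We prove what we need of all this, and quote no result of \cite{KT} or \cite{Fiebig}. Besides Theorem~\ref{rational}, we use only the standard facts recalled in \S\ref{sec:roots} and \S\ref{sec:translation}.

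\section{Integral root systems}\label{sec:roots}

Set $Q=\sum_i\BZ\alpha_i$ and $Q^+=\sum_i\BZ_{\geq0}\alpha_i$, and let $\hgt:Q\to\BZ$ be the height. We fix a lattice $P\supset Q$ with $\Gh^*=\BC\otimes P$, $(P,P)\subset\BQ$ and $(\alpha_i^\vee,P)\subset\BZ$ for all $i$. The choice of $\rho$ does not affect Theorem~\ref{main}, and we arrange that $\rho\in P$. Rational and real points of $\Gh^*$ are taken with respect to $P$. Note that $\Delta(\lam)$ depends only on $\lam+P$, that $k$ is $W$-invariant and vanishes on $Q$, and that $k(\rho)\in\BQ_{>0}$. We recall three facts.

\begin{itemize}
\item[(R1)] For affine $\Gg$, the set of positive real roots is $\Gamma+\BZ_{\geq0}\,r\delta$ for some finite set $\Gamma$ and some integer $r>0$ (\cite[Proposition 6.3]{Kac}).
\item[(R2)] A real weight of positive level is $W$-conjugate to a dominant one (\cite[Proposition 5.8]{Kac}).
\item[(R3)] Let $\Delta_1\subset\Delta_\re$ be stable under the group $W_1$ generated by its reflections, and put $\Delta_1^+=\Delta_1\cap\Delta^+$. Let $\Pi_1$ consist of the elements of $\Delta_1^+$ which are not sums of two or more elements of $\Delta_1^+$. Then $W_1$ is a Coxeter group with generators $s_\beta$, $\beta\in\Pi_1$. The length of $w$ is the number of $\beta\in\Delta_1^+$ with $w\beta$ negative. For $\beta\in\Delta_1^+$, the element $ws_\beta$ is longer or shorter than $w$ according as $w\beta$ is positive or negative (\cite[Lemma 2.2.8, Proposition 2.2.9]{KTpos}).
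\end{itemize}
For $\Delta_1=\Delta(\lam)$ we write $\Pi(\lam)$ for $\Pi_1$. If $\lam\in\CC$, then $\Delta_0(\lam)$ is finite by (R1), and so $W_0(\lam)$ is finite by (R3).

\begin{lemma}\label{reduced}
Let $\lam\in\CC^\eps$, and let $y=s_{\beta_l}\cdots s_{\beta_1}$ with $\beta_j\in\Pi(\lam)$ be a reduced expression in $W(\lam)$. Then
\[
\lam-y\lam=\eps\sum_{j=1}^l n_j\beta_j\qquad\text{with }n_j\in\BZ_{\geq0},
\]
where $n_j>0$ if $\lam$ is regular, or if $j$ is the first index with $\beta_j\notin\Delta_0(\lam)$. In particular, the following are equivalent: $y\lam=\lam$; all $\beta_j$ lie in $\Delta_0(\lam)$; $y\in W_0(\lam)$.
\end{lemma}
\begin{proof}
Put $y_j=s_{\beta_j}\cdots s_{\beta_1}$. Then $y_{j-1}\lam-y_j\lam=\eps n_j\beta_j$ with $n_j=\eps(y_{j-1}^{-1}\beta_j^\vee,\lam)$, and $y_{j-1}^{-1}\beta_j\in\Delta^+(\lam)$ by (R3). If $\beta_1,\dots,\beta_{j-1}\in\Delta_0(\lam)$, then $n_j=\eps(\beta_j^\vee,\lam)$. The assertions follow.
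\end{proof}

Weights with no integral roots will be a trivial case, so we set
\[
\CD^\eps=\{\lam\in\CC^\eps\,;\,\Delta(\lam)\neq\emptyset\}.
\]
We shall move $\lam$ inside the affine space
\[
\Omega(\lam)=\{\mu\in\Gh^*\,;\,(\alpha^\vee,\mu)=(\alpha^\vee,\lam)\text{ for all }\alpha\in\Delta(\lam)\}.
\]
It is defined over $\BQ$, because the numbers $(\alpha^\vee,\lam)$ occurring here are integers. For $\mu\in\Omega(\lam)$ we have $\Delta(\lam)\subset\Delta(\mu)$, and $W(\lam)$ fixes $\mu-\lam$. Thus
\begin{equation}\label{eq:fixed}
\mu-y\mu=\lam-y\lam\qquad(\mu\in\Omega(\lam),\ y\in W(\lam)).
\end{equation}

\begin{lemma}\label{level}
Let $\lam\in\CD^\eps$.
\begin{enumerate}
\item The weight $\lam+\eps\rho$ is a regular element of $\CD^\eps$.
\item There is a rational point $\lam_0\in\Omega(\lam)$ with $\eps k(\lam_0)>0$.
\item There are $\lam'\in\CD^\eps\cap(\lam+P)$ with $\Delta_0(\lam')=\Delta_0(\lam)$ and with $\eps k(\lam'-\lam)$ arbitrarily large.
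\end{enumerate}
\end{lemma}
\begin{proof}
Take $\alpha\in\Delta^+(\lam)$. If $k(\lam)$ is rational, then $\alpha+nr\delta\in\Delta^+(\lam)$ for infinitely many $n>0$, which forces $\eps k(\lam)>0$. Hence $\eps k(\lam)\notin\BQ_{\leq0}$ in every case. It follows that $\lam+\nu\in\CC$ whenever $\nu\in P$ and $\eps k(\nu)>0$.

Now (i) holds because $(\alpha^\vee,\rho)>0$ for all positive real roots $\alpha$. If $k$ is constant on $\Omega(\lam)$, its value $k(\lam)$ is rational, and any rational point satisfies (ii). Otherwise $k$ takes every rational value at rational points of $\Omega(\lam)$, and (ii) holds again. For (iii) take $\lam'=\lam+n\lam_0$, where $n$ is a large positive integer with $n\lam_0\in P$. Then $(\alpha^\vee,\lam')=(n+1)(\alpha^\vee,\lam)$ for all $\alpha\in\Delta(\lam')=\Delta(\lam)$.
\end{proof}

\begin{lemma}\label{approx}
Let $\lam\in\CD^\eps$ be regular and let $N\geq0$. There is a Zariski dense subset of $\Omega(\lam)$ consisting of rational regular weights $\mu\in\CD^\eps$ such that every root in $\Delta^+(\mu)\setminus\Delta^+(\lam)$ has height greater than $N$.
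\end{lemma}
\begin{proof}
In the space of real points of $\Omega(\lam)$, choose a closed ball $B$ of positive radius about $\lam_0$ on which $\eps k>0$. Let $F$ be the set of positive real roots $\alpha$ such that $\hgt\alpha\leq N$, or $\eps(\alpha,\mu)\leq0$ for some $\mu\in B$. Since $B$ is compact, $F$ is finite by (R1).

Consider the sets
\[
\{\mu\in\Omega(\lam)\,;\,(\alpha^\vee,\mu)=m\}\qquad(\alpha\in F\setminus\Delta(\lam),\ m\in\BZ).
\]
None contains $\lam$, so they are proper Zariski closed subsets of $\Omega(\lam)$. Only finitely many of them meet $B$. Hence the rational points of $B$ lying on none of them are Zariski dense in $\Omega(\lam)$.

Let $\mu$ be such a point, and let $\alpha\in\Delta^+(\mu)$. If $\alpha\in\Delta(\lam)$, then $\eps(\alpha,\mu)=\eps(\alpha,\lam)>0$. If not, then $\alpha\notin F$, so that $\hgt\alpha>N$ and $\eps(\alpha,\mu)>0$. Thus $\mu$ has the required properties.
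\end{proof}

For example, let $\Gg$ be of type $A_1^{(1)}$ with $(\alpha_1,\alpha_1)=2$, and let $\Delta(\lam)=\{\pm\alpha_1\}$, so that the level is irrational. A point $\mu\in\Omega(\lam)$ whose level is $p/q$ in lowest terms, with $q>0$, has $\Pi(\mu)=\{\alpha_1,\,q\delta-\alpha_1\}$. The additional simple root is high when $q$ is large.

\section{Translation functor}\label{sec:translation}

Let $\CO$ be the category of \cite[\S9.1]{Kac}. It is closed under tensor products. Its usual duality $M\mapsto M^*$ commutes with tensor products and fixes the irreducible modules. For $M$ in $\CO$ set
\[
\chi(M)=\e^\rho\prod_{\alpha\in\Delta^+}(1-\e^{-\alpha})^{\dim\Gg_\alpha}\cdot\ch M,\qquad \chi_\lam=\chi(L(\lam)).
\]
Then $\chi(M(\lam))=\e^\lam$ and $\chi(M\otimes E)=\chi(M)\ch E$. The orbits $W(\lam)\lam$ form a partition of $\CC$, and the following facts are standard.

\begin{itemize}
\item[(O1)] For $\lam\in\CC$, every composition factor $L(\eta)$ of $M(\lam)$ has $\eta\in W(\lam)\lam$ (Kac-Kazhdan \cite[Theorem 2]{KK}). By inversion, $\chi_\lam$ is supported on $W(\lam)\lam\cap(\lam-Q^+)$, and its coefficient of $\e^\lam$ is $1$.
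\item[(O2)] Suppose that all composition factors $L(\eta)$ of a module $M$ in $\CO$ have $\eta\in\CC$. Then $M$ is uniquely a direct sum of submodules $M^\Lambda$, indexed by the orbits $\Lambda$, such that the composition factors $L(\eta)$ of $M^\Lambda$ have $\eta\in\Lambda$ (Deodhar-Gabber-Kac \cite[Theorem 4.2]{DGK}).
\end{itemize}
The functor $M\mapsto M^\Lambda$ is exact and commutes with duality. By (O1), $\chi(M^\Lambda)$ is the part of $\chi(M)$ supported on $\Lambda$.

In this section we consider pairs $(\lam,\mu)$ such that
\begin{equation}\label{eq:pair}
\lam,\mu\in\CD^\eps,\qquad\mu-\lam\in P,\qquad\Delta_0(\lam)\subset\Delta_0(\mu).
\end{equation}
Then $W(\lam)=W(\mu)$. By Lemma~\ref{reduced}, the rule $y\lam\mapsto y\mu$ is a well-defined map $W(\lam)\lam\to W(\mu)\mu$ with finite fibers. Let $\pi^\lam_\mu$ be the induced map $\e^{y\lam}\mapsto\e^{y\mu}$ on formal sums. It is bijective if $\Delta_0(\lam)=\Delta_0(\mu)$.

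\begin{lemma}\label{weights}
Assume \eqref{eq:pair} and $k(\mu-\lam)>0$. Let $E$ be the integrable irreducible module whose highest weight is the dominant conjugate of $\mu-\lam$ given by {\rm(R2)}. For $x,y\in W(\lam)$, the multiplicity of the weight $y\mu-x\lam$ in $E$ is $1$ if $y\mu=x\mu$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Since $\ch E$ is $W$-invariant, we may take $x=1$. The extremal weight $\mu-\lam$ has multiplicity $1$. Suppose $y\mu\neq\mu$, and write $\mu-y\mu=\eps\sum n_j\beta_j$ as in Lemma~\ref{reduced}. For some $j$ we have $n_j>0$ and $\beta_j\notin\Delta_0(\mu)$, hence $\beta_j\notin\Delta_0(\lam)$. Therefore
\[
(y\mu-\lam,y\mu-\lam)-(\mu-\lam,\mu-\lam)=2\sum_jn_j\,\eps(\beta_j,\lam)>0.
\]
But every weight $\eta$ of $E$ satisfies $(\eta,\eta)\leq(\mu-\lam,\mu-\lam)$, by \cite[Proposition 11.4]{Kac}.
\end{proof}

\begin{proposition}\label{translation}
Assume \eqref{eq:pair}. Let $w\in W(\lam)$ be longest in $wW_0(\mu)$ if $\eps=+$, and shortest in $wW_0(\mu)$ if $\eps=-$. Then
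\[
\chi_{w\mu}=\pi^\lam_\mu\chi_{w\lam}.
\]
\end{proposition}
\begin{proof}
Suppose first that $k(\mu-\lam)>0$; this includes the finite-dimensional case. Take $E$ as in Lemma~\ref{weights}. If $M$ is a subquotient of $M(w\lam)$, the composition factors $L(\eta)$ of $M\otimes E$ satisfy $k(\eta)=k(\mu)\neq0$. So we may set $T(M)=(M\otimes E)^{W(\mu)\mu}$. This functor is exact, and Lemma~\ref{weights} gives
\begin{equation}\label{eq:T}
\chi(T(M))=\pi^\lam_\mu\chi(M).
\end{equation}

In particular $T(M(w\lam))$ has the character of $M(w\mu)$. Let $\Gn^-$ be the sum of the negative root spaces. The module $M(w\lam)\otimes E$ is free over the domain $U(\Gn^-)$, so a non-zero vector of highest weight in $T(M(w\lam))$ generates a Verma module. Hence $T(M(w\lam))\simeq M(w\mu)$. Consequently $T(L(w\lam))$ is a self-dual quotient of $M(w\mu)$, and so it is $L(w\mu)$ or $0$.

To exclude $0$, let $u\in W_0(\mu)$. By Lemma~\ref{reduced} for $\mu$, the roots $\beta_j$ in a reduced expression of $u$ lie in $\Delta_0(\mu)$. The assumption on $w$ and (R3) show that each $-\eps w\beta_j$ is positive. By Lemma~\ref{reduced} for $\lam$,
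\[
wu\lam-w\lam=\sum_jn_j(-\eps w\beta_j)\in Q^+.
\]
By (O1), then, $\e^{w\lam}$ is the only term of $\chi_{w\lam}$ which $\pi^\lam_\mu$ sends to a multiple of $\e^{w\mu}$. Thus $\pi^\lam_\mu\chi_{w\lam}\neq0$, and \eqref{eq:T} gives the assertion.

Now let the levels be arbitrary. If $\eps=+$, apply Lemma~\ref{level}~(iii) to $\mu$ to get $\mu'$ with $k(\mu'-\lam)>0$ and $k(\mu'-\mu)>0$. By the first part,
\[
\pi^\mu_{\mu'}\chi_{w\mu}=\chi_{w\mu'}=\pi^\lam_{\mu'}\chi_{w\lam}=\pi^\mu_{\mu'}\pi^\lam_\mu\chi_{w\lam},
\]
and we can cancel the bijection $\pi^\mu_{\mu'}$. If $\eps=-$, apply Lemma~\ref{level}~(iii) to $\lam$ to get $\lam'$ with $k(\lam-\lam')>0$ and $k(\mu-\lam')>0$. Since $w$ is also shortest in $wW_0(\lam)$, the first part gives
\[
\chi_{w\mu}=\pi^{\lam'}_\mu\chi_{w\lam'}=\pi^\lam_\mu\pi^{\lam'}_\lam\chi_{w\lam'}=\pi^\lam_\mu\chi_{w\lam}.\qedhere
\]
\end{proof}

\section{Proof of main theorem}

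Let $\lam\in\CC^\eps$ and $w$ be as in Theorem~\ref{main}. For $y\in W(\lam)$ let $a^\lam_{w,y}$ be the coefficient of the term indexed by $y$ in formula (i) if $\eps=+$, and in formula (ii) if $\eps=-$. It is $0$ if there is no such term. We have to prove
\begin{equation}\label{eq:goal}
\chi_{w\lam}=\sum_{y\in W(\lam)}a^\lam_{w,y}\,\e^{y\lam}.
\end{equation}
If $\Delta(\lam)=\emptyset$, this says $\chi_\lam=\e^\lam$, which holds by (O1). So let $\lam\in\CD^\eps$.

\medskip\noindent
{\sl Case $1$.}\quad $\lam$ is regular.

Fix $\xi\in Q$. Both sides of \eqref{eq:goal} are supported on $w\lam+Q$, so it suffices to compare their coefficients of $\e^{w\lam-\xi}$.

For $\mu\in\Omega(\lam)$ let $c(\mu)$ be the coefficient of $\e^{w\mu-\xi}$ in $\chi_{w\mu}$. It is a linear combination, with coefficients independent of $\mu$, of the finitely many numbers
\[
\dim L(w\mu)_{w\mu-\rho-\eta}\qquad(\eta\in Q^+,\ \xi-\eta\in Q^+).
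\]
Each of them is the rank of the contravariant form on a weight space of $M(w\mu)$. In a fixed basis of $U(\Gn^-)_{-\eta}$, the matrix of this form is polynomial in $\mu$. Hence $c$ is constant on a non-empty Zariski open subset $U$ of $\Omega(\lam)$. Since $\lam\in\CC$, we may assume $U\subset\CC$.

We claim that this constant is $c(\lam)$. The vector space $\Omega(\lam)-\lam$ is defined over $\BQ$, so its intersection with $P$ is Zariski dense in it. Choose $\lam'\in U\cap(\lam+P)$. Then $\Delta(\lam')=\Delta(\lam)$, and $\lam'$ is a regular element of $\CD^\eps$. Proposition~\ref{translation} and \eqref{eq:fixed} give
\[
\chi_{w\lam'}=\pi^\lam_{\lam'}\chi_{w\lam}=\e^{w\lam'-w\lam}\chi_{w\lam}.
\]
Thus $c(\lam')=c(\lam)$, as claimed.

Put $\theta=\lam-w\lam$ and $N=\max\{|\hgt\theta|,\,|\hgt(\theta+\xi)|\}$. Choose a point $\mu\in U$ with the properties in Lemma~\ref{approx}. Then $w\in W(\mu)$ and $\mu-w\mu=\theta$. Theorem~\ref{rational} applies to $\mu$, and yields
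\begin{equation}\label{eq:mu}
c(\lam)=c(\mu)=\sum_{y\in W(\mu),\ \mu-y\mu=\theta+\xi}a^\mu_{w,y}.
\end{equation}
The coefficient of $\e^{w\lam-\xi}$ on the right of \eqref{eq:goal} is
\begin{equation}\label{eq:lam}
\sum_{y\in W(\lam),\ \lam-y\lam=\theta+\xi}a^\lam_{w,y}.
\end{equation}

It remains to see that these sums agree. The sets $\Delta^+(\lam)$ and $\Delta^+(\mu)$ have the same elements of height at most $N$. By the description in (R3), so do $\Pi(\lam)$ and $\Pi(\mu)$. The reflections in these common simple roots generate a group $W'$, which is a standard parabolic subgroup of both $W(\lam)$ and $W(\mu)$. Let $\kappa$ be $\lam$ or $\mu$. Since $\kappa$ is regular, Lemma~\ref{reduced} shows that
\[
y\in W(\kappa),\quad|\hgt(\kappa-y\kappa)|\leq N\quad\Longrightarrow\quad y\in W'.
\]
Hence $W'$ contains $w$ and every $y$ occurring in \eqref{eq:mu} or \eqref{eq:lam}. By \eqref{eq:fixed} the two sums have the same index set. For elements of a standard parabolic subgroup, the lengths, the Bruhat intervals and the Kazhdan-Lusztig polynomials can be computed in that subgroup, and so can the inverse polynomials. Therefore $a^\mu_{w,y}=a^\lam_{w,y}$ for $y\in W'$. This proves \eqref{eq:goal} in Case 1.

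\medskip\noindent
{\sl Case $2$.}\quad $\lam$ is not regular.

By Lemma~\ref{level}~(i), Case 1 applies to $\lam'=\lam+\eps\rho$, and $\Delta(\lam')=\Delta(\lam)$. Proposition~\ref{translation} for the pair $(\lam',\lam)$ gives
\[
\chi_{w\lam}=\pi^{\lam'}_\lam\sum_{y\in W(\lam)}a^\lam_{w,y}\,\e^{y\lam'}=\sum_{y\in W(\lam)}a^\lam_{w,y}\,\e^{y\lam}.
\]
Theorem~\ref{main} is proved.\qed

\bigskip

We close with a comment on the sources of Theorem~\ref{rational}. We applied it only to rational regular weights $\mu\in\CC^\eps$ with $\eps k(\mu)>0$. For $\eps=+$ it is \cite[Theorem 1.1]{KTpos}, which covers both finite and affine type. For $\eps=-$ and affine $\Gg$ it is the main result of \cite{KTneg}. The further hypothesis in \cite{KTpos} that $\mu$ have trivial stabilizer in $W$ is automatic here. Indeed $\eps\mu$ is conjugate to a dominant weight by (R2), so its stabilizer is generated by reflections (\cite[Proposition 3.12]{Kac}). For $\eps=-$ and finite-dimensional $\Gg$, apply the case $\eps=+$ to $w_0\mu$, where $w_0$ is the longest element of $W(\mu)$, and use the identity $Q^\mu_{ww_0,yw_0}=P^\mu_{y,w}$ (\cite[Theorem 3.1]{KL}).

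\end{document}
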